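\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\def\ga{\mathfrak{a}}
\def\gg{\mathfrak{g}}
\def\gi{\mathfrak{i}}
\def\gk{\mathfrak{k}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gr{\mathfrak{r}}
\def\gs{\mathfrak{s}}
\def\gz{\mathfrak{z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
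\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Irreducible Unitary Principal Series\\ for Direct Limit Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a strict direct limit of real reductive Lie groups $G_n$, and $P$ a direct limit of minimal parabolic subgroups. We embed the $L_p$ principal series spaces of the $G_n$ isometrically in one another so that the representations converge to a norm--preserving representation of $G$, unitary for $p=2$. The system need not be weakly parabolic. Unless the Lie algebra of $G$ has a finite dimensional noncompact simple ideal, this can be done so that unitary induction from $P$ to $G$ preserves irreducibility and inequivalence. The embeddings are only asymptotically equivariant. For linear groups we show that exactly equivariant ones exist only in trivial cases.
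\end{abstract}

\section{Introduction}\label{sec1}

The unitary principal series of a real reductive Lie group is defined by integration over its flag manifold. For a direct limit $G=\varinjlim G_n$ with minimal parabolic subgroup $P=\varinjlim P_n$, one still has sections of homogeneous bundles over $G/P$, but in general there is no integral. The problem is to construct unitary representations nevertheless, and to decide when they are irreducible.

Wolf \cite{W1} defined the principal series of $G$ and realized it on cohomology spaces. His main result on unitarity, \cite[Theorem 8.8]{W1}, concerns {\em weakly parabolic} systems. It asserts that a limit principal series representation with suitable parameters is infinitesimally equivalent to a representation on the direct limit of the $L_p$ principal series spaces of the $G_n$. The hypothesis excludes $SO(q,\infty)$ and $\varinjlim SL(2^n;\R)$, and irreducibility is not discussed. Later Wolf considered more general minimal parabolic subgroups of the classical limit groups, and described unitarity as a problem \cite{W2}. Induction by invariant means (\cite{W3}, \cite{OW}) gives representations on locally convex spaces; as noted in \cite{OW}, the action does not appear to extend to the Hilbert completion considered there. Kosyak \cite{K1} defines induction by means of completions and quasi--invariant measures and carries it out for a unipotent group. Irreducibility criteria for $GL(\infty;\R)$ acting on finitely many rows, with Gaussian measures, are in \cite{K2} and \cite{KM}. For limits of compact symmetric spaces there are the measures on projective limits of \cite{N} and \cite{O}. We know of no earlier general theorem on unitarity or irreducibility of the limit principal series.

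Here we remove the weakly parabolic hypothesis, prove irreducibility and inequivalence, and correct the sense in which the limit has to be taken. Section \ref{sec2} fixes the setting. In Section \ref{sec3} we spread sections over $G_n/P_n$ onto a thin tube in $G_{n+1}/P_{n+1}$, using a probability density on the normal space. The densities are found in Section \ref{sec4}. They must be almost invariant under $P_n$, and for irreducibility their frequencies must determine the base point in $G_n/P_n$.

Theorem \ref{exist} gives the limit representation, for every direct system with aligned minimal parabolics and every $p$. For weakly parabolic systems one sequence of densities serves all norm--preserving representations of $P$, and the limit is the Hausdorff completion of a dense submodule of Wolf's principal series (Corollary \ref{completion}). For general systems one sequence serves all representations with a prescribed modulus of continuity, in particular any countable family of separable ones.

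The main result is Theorem \ref{irred}. If $\gg=\varinjlim\gg_n$ has no finite dimensional noncompact simple ideal, the induced unitary representations have exactly the same intertwining operators as the inducing representations. So, in contrast to finite dimensions, there are no points of reducibility and no Weyl group equivalences. The condition on $\gg$ is necessary (Proposition \ref{ideal}).

Our connecting maps commute with $G_n$ only asymptotically. Section \ref{sec7} shows that this is forced. Already for $SL(n;\R)\subset SL(n+1;\R)$ there is no nonzero bounded equivariant map between the unitary principal series spaces. Thus \cite[Theorem 8.8]{W1} fails if its direct limit is understood, as in \cite[(4.1)]{W1}, to have equivariant connecting maps. Section \ref{sec8} contains examples and states what remains open.

Several ideas are borrowed. Almost invariant densities of small support are used to prove weak containment in \cite{Wi}. Proving irreducibility by first approximating multiplication operators is the strategy of \cite{K1} and \cite{K2}. The comparison of half sums of weights in Section \ref{sec7} is of the kind used in \cite{BK}, and the treatment of $p\ne2$ there rests on Lamperti's argument \cite{L}.

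\section{Direct Systems and Their Principal Series}\label{sec2}

Let $G_1\subset G_2\subset\cdots$ be a strict direct system of second countable real reductive Lie groups in the class of \cite[(2.1), (2.2)]{W1}, which contains the Harish--Chandra class. We make the standing assumption \cite[(4.7)]{W1} under which the limit principal series is defined. There are compatible Cartan involutions $\theta$, Iwasawa decompositions $G_n=K_nA_nN_n$ and minimal parabolic subgroups $P_n=M_nA_nN_n$ with
\begin{equation}\label{align}
K_n\subset K_{n+1},\quad M_n\subset M_{n+1},\quad A_n\subset A_{n+1},\quad N_n\subset N_{n+1}.
\end{equation}
The unions are $G$, $K$ and $P=MAN$. As in \cite{W1}, $K_n$ contains the kernel of the adjoint representation and $\Ad(K_n)$ is compact. The group $P_n$ is amenable, is the normalizer of $\gp_n$, and meets every component of $G_n$. The manifold $X_n=G_n/P_n=K_n/M_n$ is compact. It is embedded in $X_{n+1}$ because $K_n\cap P_{n+1}=M_n$. Let $x_0$ be its base point, $\nu_n$ its $K_n$--invariant probability measure, and $J_n(g,x)$ the Jacobian of $g^{-1}$ at $x$ relative to $\nu_n$.

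A {\em representation} $(\eta,V)$ of $P$ will mean a representation by isometries of a Banach space, strongly continuous on each $P_n$. A {\em section} over $X_n$ is a function $f:G_n\to V$ with $f(xh)=\eta(h)^{-1}f(x)$ for $h\in P_n$. For $1\leqq p<\infty$ let $\cH_n=\cH_n(\eta,p)$ be the completion of the space of continuous sections in the $L_p(\nu_n)$ norm. The group $G_n$ acts on it by the isometries
\begin{equation}\label{pin}
(\pi_n(g)f)(x)=J_n(g,xP_n)^{1/p}f(g^{-1}x).
\end{equation}
The principal series is the case $\eta(man)=e^{i\lambda(\log a)}\tau(m)$, with $\lambda\in\ga^*$ and $\tau$ an irreducible unitary representation of $M$.

Let $2\rho_n\in\ga_n^*$ be the trace of the action of $\ga_n$ on $\gn_n$. We call the system {\em $\rho$--compatible} if $\rho_{n+1}|_{\ga_n}=\rho_n$ for all $n$. Weakly parabolic systems have this property by definition \cite[8.4, 8.6]{W1}.

\begin{definition}{\em
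A {\em modulus} is a function $\ell:P\to[0,\infty)$, continuous on each $P_n$, with $\ell(1)=0$. Put
$$V_\ell=\{v\in V \mid \|v\|\leqq1 \text{ and } \|\eta(h)v-v\|\leqq\ell(h)\text{ for all }h\in P\}.$$
Then $\cR(\ell)$ is the class of representations for which $V_\ell$ spans a dense subspace of $V$.}
\end{definition}

The class $\cR(\ell)$ is closed under finite direct sums. Any countable family of separable representations lies in some $\cR(\ell)$: list pairs $(\eta_i,v_i)$ so that the $v_i$ are dense in each unit ball, and take $\ell(h)=\sum 2^{-i}\|\eta_i(h)v_i-v_i\|$.

We treat two cases together.
\begin{itemize}
\item[] {\sc Case I.} The system is arbitrary, a modulus $\ell$ is fixed, and $\cR=\cR(\ell)$.
\item[] {\sc Case II.} The system is $\rho$--compatible, $\cR$ is the class of {\em all} representations of $P$, and $V_\ell$ means the unit ball of $V$.
\end{itemize}

Estimates will be uniform over families of the following kind. A family $\cF$ of triples $(\eta,p,f)$, with $\eta\in\cR$ and $f\in\cH_n(\eta,p)$, is {\em controlled} if the exponents $p$ are bounded and
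\begin{itemize}
\item in Case I, the $f$ are uniformly bounded, and for each $j\geqq n$ the functions $(x,h)\mapsto\eta(h)^{-1}f(x)$ are equicontinuous at every point of $G_n\times P_j$;
\item in Case II, the norms $\|f\|_p$ are bounded.
\end{itemize}
We usually write just $f\in\cF$.

\section{Geometric Form of the Connecting Maps}\label{sec3}

Fix $n<n'$ and write $G'$, $P'$, $X'$, $\pi'$, \dots\ for the objects of index $n'$. Choose a symmetric bilinear form $B$ on $\gg'$, invariant under $G'$ and $\theta$, such that $-B(\cdot,\theta\,\cdot)$ is an inner product. The orthogonal complement $W$ of $\gg_n$ is stable under $G_n$ and $\theta$. By (\ref{align}) the orthogonal decomposition $\gg'=\gn'\oplus(\gm'+\ga')\oplus\theta\gn'$ induces the corresponding one of $\gg_n$. Hence
\begin{equation}\label{W}
W=U\oplus W^0\oplus E,\quad\text{where } U=W\cap\gn',\ \ W^0=W\cap(\gm'+\ga'),\ \ E=\theta U.
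\end{equation}
So $\gg'=E\oplus(\gg_n+\gp')$, and $E$ is the normal space to $X_n$ in $X'$ at $x_0$. Let $\pr:\gg'\to E$ be the projection. The group $P_n$ acts on $E$ by $h\cdot Y=\pr\Ad(h)Y$, and $M_n$ acts orthogonally. The space $U$ is the $B$--annihilator of $\gg_n+\gp'$, so it is the $P_n$--module dual to $E$. Let $\gz$ be the span of $\Ad(K_n)E$. Fix a compact set $\Omega\subset K_n$ with $\Omega M_n=K_n$.

\begin{lemma}\label{stable}
In Case II, $E$ is a $G_n$--stable subalgebra of $\theta\gn'$. In particular $\gz=E$.
\end{lemma}

\pf Since $\gn'=\gn_n\oplus U$, the trace of $\ga_n$ on $U$ is zero. So $\ga_n+\gn_n$ annihilates the line $\bigwedge^{\dim U}U\subset\bigwedge W$. By $\mathfrak{sl}_2$ theory, applied to each restricted root vector, so does $\theta\gn_n$. Thus $U$, and with it $E=\theta U$, is stable under $\gg_n$, hence under $G_n=M_nG_n^0$. Finally $B([E,E],\gg_n)=B(E,[E,\gg_n])\subset B(E,E)=0$, so $[E,E]\subset W\cap\theta\gn'=E$.
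\epf

The map $K_n\times_{M_n}E\to X'$ given by $[k,Y]\mapsto k\exp(Y)P'$ embeds the compact zero section and has bijective differential along it. So for some $r>0$ it takes $\{|Y|<r\}$ diffeomorphically onto an open tube around $X_n$. On the tube $d\nu'=j(Y)\,dY\,d\nu_n$, with $j$ smooth, positive and $M_n$--invariant.

A {\em density} is an $M_n$--invariant function $u\in C_c(E)$ with $u\geqq0$ and $\int u=1$. If $\supp u\subset\{|Y|<r\}$ define $\psi_u:\cH_n\to\cH'$ by
\begin{equation}\label{psi}
(\psi_uf)(k\exp(Y)h)=\bigl(u(Y)/j(Y)\bigr)^{1/p}\,\eta(h)^{-1}f(k)\qquad(k\in K_n,\ |Y|<r,\ h\in P'),
\end{equation}
and $\psi_uf=0$ off the tube. This is a well defined $K_n$--equivariant isometry. The inequality $|s^{1/p}-t^{1/p}|^p\leqq|s-t|$ gives
\begin{equation}\label{perturb}
\|\psi_u-\psi_{\tilde u}\|\leqq\|u-\tilde u\|_1^{1/p}.
\end{equation}
Locally over the tube, $k$, $Y$ and $h$ in (\ref{psi}) can be chosen as continuous functions of the point of $G'$. Hence $\psi_u$ takes controlled families to controlled families.

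Now let $u$ be any density, $d=\dim E$, and $u_\delta(Y)=\delta^{-d}u(Y/\delta)$. We compute the action on $\psi_{u_\delta}f$ as $\delta\to0$. Suppose that $\varphi:K_n\times E\to V$ satisfies $\varphi(km,m^{-1}\cdot Y)=\eta(m)^{-1}\varphi(k,Y)$ for $m\in M_n$ and vanishes for large $|Y|$. For small $\delta$ define a section supported in the tube by
$$(\Lambda_\delta\varphi)(k\exp(\delta Y)h)=(\delta^dj(\delta Y))^{-1/p}\,\eta(h)^{-1}\varphi(k,Y).$$
Its norm is the $L_p(d\nu_n\,dY)$ norm of $\varphi$, and $\psi_{u_\delta}f=\Lambda_\delta(f\otimes u^{1/p})$. We write $h_*u$ for the density of the image of $u\,dY$ under a linear map $h$.

\begin{lemma}\label{linear}
Fix a density $u$ and a controlled family $\cF$ over $X_n$. For $g\in G_n$ and $k\in K_n$ write $g^{-1}k=k_1h$ with $k_1\in K_n$, $h\in A_nN_n$. For $f\in\cF$ and $Z\in\gz$ put
$$\varphi_g(k,Y)=\bigl((h^{-1})_*u\bigr)(Y)^{1/p}\,(\pi_n(g)f)(k),\qquad
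\varphi_Z(k,Y)=u\bigl(Y-\pr\Ad(k^{-1})Z\bigr)^{1/p}f(k).$$
Then, as $\delta\to0$,
$$\|\pi'(g)\psi_{u_\delta}f-\Lambda_\delta\varphi_g\|\to0\quad\text{and}\quad
\|\pi'(\exp\delta Z)\psi_{u_\delta}f-\Lambda_\delta\varphi_Z\|\to0,$$
uniformly for $f\in\cF$ and for $g$ and $Z$ in compact sets.
\end{lemma}

\pf Let $\gr$ be a complement to $\gm_n$ in $\gk_n$, so $\gg'=\gr\oplus E\oplus\gp'$. An element of $G'$ near $1$ factors smoothly and uniquely into small elements of $\exp\gr$, $\exp E$ and $P'$. Apply this to $\exp(\delta\Ad(h)Y)$ and to $\exp(-\delta\Ad(k^{-1})Z)\exp(\delta Y)$. We get, respectively,
\begin{equation}\label{factor}
\begin{aligned}
g^{-1}k\exp(\delta Y)&=k_1\exp(R)\exp(\delta Y')\,bh,& Y'&\to h\cdot Y,\\
\exp(-\delta Z)\,k\exp(\delta Y)&=k\exp(R)\exp(\delta Y')\,b,& Y'&\to Y-\pr\Ad(k^{-1})Z,
\end{aligned}
\end{equation}
with $R\to0$ in $\gr$ and $b\to1$ in $P'$. The limits are uniform for $k\in\Omega$ and $g,Y,Z$ in compact sets. The same formulas for $g^{-1}$ and $-Z$ show that all sections in the statement are supported at points $k\exp(\delta Y)P'$ with $Y$ in a fixed bounded set.

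The value of $\pi'(g)\psi_{u_\delta}f$ at $k\exp(\delta Y)$, multiplied by $(\delta^dj(\delta Y))^{1/p}$, is
$$\Bigl(J'(g,k\exp(\delta Y)P')\,\frac{j(\delta Y)}{j(\delta Y')}\,u(Y')\Bigr)^{1/p}\cdot\eta(bh)^{-1}f(k_1\exp R).$$
Here $J'(g,kP')=|\det_{\gg'/\gp'}h|=J_n(g,kP_n)\,|\det_Eh|$. So the scalar factor tends uniformly to $\bigl(J_n(g,kP_n)\,((h^{-1})_*u)(Y)\bigr)^{1/p}$. In Case I the vector factor is bounded, and it tends uniformly to $\eta(h)^{-1}f(k_1)=f(g^{-1}k)$ by equicontinuity. In Case II, Lemma \ref{stable} gives $R=0$ and $b=1$ in both lines of (\ref{factor}). Then the vector factor equals $f(g^{-1}k)$, whose $L_p$ norm in $k$ is bounded. That proves the first limit. The second follows in the same way from the second line of (\ref{factor}), where the Jacobian tends to $1$.
\epf

\section{Densities on the Normal Space}\label{sec4}

Retain the notation of Section \ref{sec3}. By Lemma \ref{linear}, approximate equivariance calls for almost invariant densities.

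\begin{lemma}\label{reiter}
Consider any continuous linear action of $P_n$ on $E$ that extends the given action of $M_n$. If $D\subset P_n$ is compact and $\eps>0$, there is a density $u$ with $\sup_{h\in D}\|h_*u-u\|_1<\eps$.
\end{lemma}

\pf Let $\overline P$ and $\overline M$ be the closures in $GL(E)$ of the images of $P_n$ and $M_n$. The first is amenable and the second is compact. By Reiter's property \cite[Theorem G.3.1]{BHV} there is a probability density $\phi\in C_c(\overline P)$ that moves by at most $\eps/4$ in $L_1$ under left translation by $\overline M$ and by the image of $D$. Start with any density $u_0$, put $u_1=\int\phi(h)\,h_*u_0\,dh$, and let $u$ be the average of $u_1$ over $\overline M$. Then $\|u-u_1\|_1\leqq\eps/4$, and $\|h_*u_1-u_1\|_1\leqq\eps/4$ for $h\in D$.
\epf

For irreducibility we need conormal vectors that determine their base point.

\begin{definition}{\em
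The pair $(n,n')$ is {\em separating} if $U$ has a $P_n$--submodule $L$ such that Lebesgue almost every $\zeta\in L$ has this property: if $g\in G_n$ and $\Ad(g)\zeta\in L$ then $g\in P_n$. We call such $\zeta$ {\em good}.}
\end{definition}

\begin{proposition}\label{separate}
Suppose that $\gg$ has no finite dimensional noncompact simple ideal. Then for each $n$ there is $n'>n$ such that $(n,n')$ is separating.
\end{proposition}

\pf Order the restricted roots of $\gg_n$ so that those in $\gn_n$ are positive. For each simple root $\alpha$ take an $\mathfrak{sl}_2$ triple with root vectors $e_\alpha\in\gn_n$, $f_\alpha\in\theta\gn_n$ and with $H_\alpha\in\ga_n$.

We claim that $H_\alpha$ acts nontrivially on $\gg_j/\gg_{j-1}$ for infinitely many $j>n$. If not, then since $\ad H_\alpha$ is diagonalizable it is zero on some $\gg/\gg_j$. Let $\gi$ be the kernel of the action of $\gg_j$ on $\gg/\gg_j$. In each larger $\gg_i$ the subalgebra $\gg_j$ has an invariant complement, and $\gi$ commutes with that complement. So the simple ideals of $\gg_j$ contained in $\gi$ are ideals of $\gg$. One of them is noncompact because $H_\alpha\in\gi$. This contradiction proves the claim.

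Let $q=\dim X_n+1$. Choose distinct indices $j(\alpha,i)>n$, $1\leqq i\leqq q$, such that $H_\alpha$ acts nontrivially on $\gg_j/\gg_{j-1}$ for $j=j(\alpha,i)$. Let $n'$ exceed $n$ and all of them. Then $W$ is the direct sum of the $G_n$--modules $W_j=\gg_j\cap\gg_{j-1}^\perp$, $n<j\leqq n'$. Each splits as in (\ref{W}), say $W_j=U_j\oplus W_j^0\oplus\theta U_j$.

Let $j=j(\alpha,i)$. Since $H_\alpha$ is zero on $W_j^0$ and $\theta H_\alpha=-H_\alpha$, it is nonzero on $U_j$. Take a composition series of the $P_n$--module $U_j$. The element $e_\alpha$ is zero on each factor. If every term were $f_\alpha$--stable, then $H_\alpha=[e_\alpha,f_\alpha]$ would be zero on each factor, hence on $U_j$. So $U_j$ has a $P_n$--submodule $L_j$ that is not $f_\alpha$--stable.

Put $L^i=\bigoplus_\alpha L_{j(\alpha,i)}$ and $L=\bigoplus_iL^i$. The stabilizer of $L^i$ in $G_n$ contains $P_n$, and its Lie algebra contains no $f_\alpha$. So that Lie algebra is $\gp_n$ and the stabilizer is $P_n$. For $x=gP_n$ write $L_x=\Ad(g)L$. The $L^i$ lie in independent $G_n$--submodules, so $L\cap L_x$ has codimension at least $q$ in $L$ whenever $x\ne x_0$.

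Near any point of $X_n\setminus\{x_0\}$ we can therefore choose $q$ linear forms on $W$, smooth in $x$, that vanish on $L_x$ and are independent on $L$. Their common kernels in $L$ form a vector bundle of total dimension $\dim X_n+\dim L-q<\dim L$, whose image in $L$ is a null set. Countably many such images cover $\bigcup_{x\ne x_0}(L\cap L_x)$, which is the set of vectors that are not good.
\epf

\begin{proposition}\label{fourier}
Let $(n,n')$ be separating. Let $D\subset P_n$ be compact, $\eps>0$, and $\cA$ a finite set of continuous real functions on $X_n$. Then there are a density $u$ with $\sup_{h\in D}\|h_*u-u\|_1<\eps$, and functions $F_a\in C_c(\gz)$ with $F_a(-Z)=\overline{F_a(Z)}$, such that for all $a\in\cA$ and $k\in K_n$
\begin{equation}\label{mult}
\Bigl\|\int_\gz F_a(Z)\sqrt u\bigl(\,\cdot-\pr\Ad(k^{-1})Z\bigr)\,dZ-a(kP_n)\sqrt u\,\Bigr\|_{L_2(E)}<\eps .
\end{equation}
\end{proposition}

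\pf By $M_n$--invariance it is enough to consider $k\in\Omega$. Take Fourier transforms with kernel $e^{-iB}$, from $E$ to $U$ and from $\gz$ to $\theta\gz$, the span of $\Ad(K_n)U$. Let $\mu_u$ be the probability measure on $U$ proportional to $|\widehat{\sqrt u}|^2d\zeta$. For $\zeta\in U$ we have $B(\zeta,\pr\Ad(k^{-1})Z)=B(\Ad(k)\zeta,Z)$. By the Plancherel theorem the square of the norm in (\ref{mult}) is
\begin{equation}\label{planch}
\int_U\bigl|\widehat{F_a}(\Ad(k)\zeta)-a(kP_n)\bigr|^2\,d\mu_u(\zeta).
\end{equation}

We first concentrate the directions of $\zeta$ near $L$. Split $U=L\oplus L^\perp$ orthogonally, $\zeta=\zeta_1+\zeta_2$. Then $E=\theta L\oplus\theta L^\perp$. Both summands are $M_n$--stable, and the second is $P_n$--stable because it is the annihilator of $L$. Let $\Delta_t$ be multiplication by $t>0$ on $\theta L$ and the identity on $\theta L^\perp$. As $t\to0$ the operators $\Delta_t^{-1}h\Delta_t$ tend to the block diagonal part $h^0$ of $h$, uniformly on $D$. Apply Lemma \ref{reiter} to the action $h\mapsto h^0$ to get a density $w$, and put $w^t=(\Delta_t)_*w$. For small $t$,
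$$\sup_{h\in D}\|h_*w^t-w^t\|_1=\sup_{h\in D}\|(\Delta_t^{-1}h\Delta_t)_*w-w\|_1<\eps .$$
The measure $\mu_{w^t}$ is the image of $\mu_w$ under $\zeta\mapsto t^{-1}\zeta_1+\zeta_2$.

Let $\beta>0$. Under $\mu_w$ the law of $\zeta_1$ is absolutely continuous on $L$. So there is a compact set $Q$ of good vectors with $\mu_w\{\zeta_1\notin Q\}<\beta$. If $\Ad(k)\zeta=\Ad(\tilde k)\tilde\zeta$ with $k,\tilde k\in\Omega$ and $\zeta,\tilde\zeta\in Q$, then $kP_n=\tilde kP_n$. Hence $\Ad(k)\zeta\mapsto a(kP_n)$ is a well defined function on the compact set $\Ad(\Omega)Q$. It is continuous because $\Omega\times Q\to\Ad(\Omega)Q$ is a quotient map. Extend it to a real function in $C_c(\theta\gz)$ bounded by $\|a\|_\infty$. Approximate the extension uniformly within $\beta$ by a real Fourier transform $\widehat F$, with $F\in C_c(\gz)$.

Now take $u=w^t$ and define $F_a$ by $\widehat{F_a}(\zeta)=\widehat F(t\zeta)$. Then (\ref{planch}) becomes
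$$\int_U\bigl|\widehat F(\Ad(k)(\zeta_1+t\zeta_2))-a(kP_n)\bigr|^2\,d\mu_w(\zeta).$$
As $\widehat F$ is bounded and uniformly continuous, this tends to its value at $t=0$, uniformly in $k\in\Omega$. That value is at most $\beta^2+\beta(2\|a\|_\infty+\beta)^2$. Choose $\beta$ and then $t$ small enough for all $a\in\cA$.
\epf

\section{Unitarity and $L_p$ Boundedness of the Limit}\label{sec5}

We now choose densities $u_n$ for the pairs $(n,n+1)$, and write $\psi_n=\psi_{u_n}$. Through the $\psi_n$ we view $\cH_1\subset\cH_2\subset\cdots$, and $\cH=\varinjlim\cH_n$ is the completion of the union. In \cite{W1} the fiber over $X_n$ is a $P_n$--stable subspace $V_n$, where the $V_n$ increase and have dense union in $V$. By (\ref{psi}), $\psi_n$ takes $V_n$--valued sections to $V_{n+1}$--valued ones, so that convention leads to the same space $\cH$.

A {\em profile} on $X_m$ consists of a continuous cross section $c$ of $K_m\to X_m$ over an open set $O$, and a real function $\chi\in C_c(O)$. It defines sections
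$$e_v(c(x)h)=\chi(x)\,\eta(h)^{-1}v\qquad(x\in O,\ h\in P_m,\ v\in V),$$
zero outside $O$. For a fixed profile and bounded $p$, the $e_v$ with $\eta\in\cR$ and $v\in V_\ell$ form a controlled family. Cover $X_m$ by finitely many sets $O$ and take a uniformly dense sequence of functions $\chi$ on each. That gives a sequence of profiles whose sections $e_v$, $v\in V_\ell$, span a dense subspace of every $\cH_m(\eta,p)$. We call those the {\em test sections}. For each $m$ also fix a dense sequence in $C(X_m;\R)$, and an exhaustion of $G_m$ by compact sets, each in the interior of the next.

At stage $n$ we will choose $u_n$ and, if $(n,n+1)$ is separating, finitely many compactly supported complex measures $T_{n,a}$ on $G_{n+1}$. Suppose that the earlier stages are complete. Fix the following data.
\begin{enumerate}
\item A compact set $C_n\subset G_n$. It contains $1$, $C_{n-1}$, the $n$th set in the exhaustion of each $G_m$ with $m\leqq n$, and the supports of the measures chosen earlier. It also contains every $k\exp(Y)b$ with $k\in K_{n-1}$, $b\in A_{n-1}N_{n-1}$, $kb\in C_{n-1}$ and $Y\in\supp u_{n-1}$.
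\item The number $\eps_n=2^{-n}/(1+t_n)$, where $t_n$ is the largest total variation of a measure chosen earlier, or $0$ if there is none.
\item A finite set $\cA_n\subset C(X_n;\R)$. For $a\in C(X_m;\R)$ put $a^{(m)}=a$, and let $a^{(i+1)}\in C(X_{i+1};\R)$ take the value $a^{(i)}(kP_i)$ at $k\exp(Y)P_{i+1}$ for $Y\in\supp u_i$. Then $a^{(n)}f=af$ for $f\in\cH_m$. The set $\cA_n$ consists of the $a^{(n)}$ for the first $n$ functions $a$ on each $X_m$, $m\leqq n$.
\item A controlled family $\cF_n$ over $X_n$, with exponents $p\in[1,n]$. In Case II it consists of the unit balls. In Case I it consists of $\cF_{n-1}$, the test sections of the first $n$ profiles on each $X_m$ with $m\leqq n$, and the $e_v$, $v\in V_\ell$, of one more profile on $X_n$. That profile is chosen with $c(x_0)=1$, with $\int\chi^2d\nu_n=1$, and with support so close to $x_0$ that
\begin{equation}\label{bump}
\ell\bigl(b(g)^{-1}b(gc(x))\bigr)\leqq1/n\quad\text{for } g\in C_n,\ x\in\supp\chi .
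\end{equation}
Here $b(g)\in A_nN_n$ is defined by $g\in K_nb(g)$.
\end{enumerate}

\begin{lemma}\label{step}
There is a density $u_n$, supported in $\{|Y|<r\}$ and with $u_n(0)=j(0)$, such that
\begin{equation}\label{almost}
\|\pi_{n+1}(g)\psi_nf-\psi_n\pi_n(g)f\|\leqq\eps_n\quad\text{for } g\in C_n,\ f\in\cF_n.
\end{equation}
If $(n,n+1)$ is separating, $u_n$ can be chosen together with compactly supported measures $T_{n,a}=T_{n,a}^*$ on $G_{n+1}$ such that, for $p=2$,
\begin{equation}\label{approx}
\|\pi_{n+1}(T_{n,a})\psi_nf-\psi_n(af)\|\leqq2^{-n}\quad\text{for } a\in\cA_n,\ f\in\cF_n.
\end{equation}
\end{lemma}

\pf Let $D=b(C_n^{-1}\Omega)$ and let $\eps$ be small. Take $u$ from Proposition \ref{fourier} if the pair is separating, and from Lemma \ref{reiter} otherwise. In the notation of Lemma \ref{linear}, integration over $E$ and then over $X_n$ gives
$$\|\Lambda_\delta\varphi_g-\psi_{u_\delta}\pi_n(g)f\|_p\leqq\eps^{1/p}\|f\|_p\qquad(g\in C_n).$$
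In the separating case (\ref{mult}) gives, for $p=2$,
$$\Bigl\|\int F_a(Z)\,\Lambda_\delta\varphi_Z\,dZ-\psi_{u_\delta}(af)\Bigr\|_2\leqq\eps\|f\|_2 .$$
Let $T_{n,a}$ be the image of $F_a(Z)\,dZ$ under $Z\mapsto\exp\delta Z$. Choose first $\eps$ and then $\delta$ small. By Lemma \ref{linear}, $u_\delta$ then satisfies (\ref{almost}) and (\ref{approx}) with half the stated bounds. If $E=0$ then $u=j=1$. Otherwise change $u_\delta$ by an arbitrarily small amount in $L_1$ so that its value at $0$ is $j(0)$, and use (\ref{perturb}).
\epf

That completes the recursion. The densities depend only on $\cR$, not on $\eta$ or $p$.

\begin{theorem}\label{exist}
Consider any direct system that satisfies {\rm(\ref{align})}, in Case I or Case II, with the densities just chosen. Let $\eta\in\cR$ and $1\leqq p<\infty$. Then for every $f\in\bigcup\cH_m$ the limit
$$\pi(g)f=\lim_{n\to\infty}\pi_n(g)f$$
exists in $\cH$, uniformly on compact subsets of each $G_i$. It defines a continuous norm--preserving representation $\pi=\pi_\eta$ of $G$ on $\cH$, unitary if $\eta$ is unitary and $p=2$. The restriction $\pi|_K$ is the ordinary direct limit of the representations $\pi_n|_{K_n}$.
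\end{theorem}

\pf We have $\cF_n\subset\cF_{n+1}$, $C_n\subset C_{n+1}$ and $\eps_{n+1}\leqq\eps_n/2$. So (\ref{almost}) shows that the limit exists for $f\in\cF_n$ and $g\in C_n$, and that
\begin{equation}\label{tail}
\|\pi(g)f-\pi_n(g)f\|\leqq2\eps_n\quad\text{for } g\in C_n,\ f\in\cF_n.
\end{equation}
A nonzero multiple of each test section lies in some $\cF_n$, and each compact subset of $G_i$ lies in some $C_n$. Since the $\pi_n(g)$ are isometries, the convergence extends to all $f\in\cH_m$, and $\pi(g)$ extends to an isometry of $\cH$ into itself. Approximating $f$ by an element of some $\cH_m$ we see that
\begin{equation}\label{moving}
\text{if } f_n\in\cH_n \text{ and } f_n\to f \text{ in } \cH, \text{ then } \pi_n(g)f_n\to\pi(g)f.
\end{equation}
With $f_n=\pi_n(g')f$ this gives $\pi(g)\pi(g')=\pi(gg')$. Also $\pi(1)=1$, so $\pi$ is a representation. Its orbit maps are continuous on each $G_i$ by uniform convergence, hence continuous on $G$. The last assertion holds because $\psi_n$ commutes with $K_n$.
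\epf

\begin{remark}{\em
Theorem \ref{exist} also holds for $p=\infty$, where as in \cite{W1} the space $\cH_n$ consists of the continuous sections. Replace the scalar factor in (\ref{psi}) by $\xi(Y/\delta)$, with $\xi(Y)=\min(1,\max(0,-\eps\log|Y|))$. The convergence in the proof of Lemma \ref{linear} is then uniform, and the bound $|\xi(h\cdot Y)-\xi(Y)|\leqq\eps\log\max(\|h\|,\|h^{-1}\|)$ replaces Lemma \ref{reiter}.}
\end{remark}

In Case II we can compare $\pi$ with the representation on sections over $G/P$. There $A_nN_n$ has determinant $1$ on $E$, so $J_{n+1}$ restricts to $J_n$ on $G_n\times X_n$. Hence (\ref{pin}) defines an action of $G$ on the space $\cC$ of continuous $F:G\to V$ with $F(xh)=\eta(h)^{-1}F(x)$ for $h\in P$. For $\eta=\tau\otimes e^{i\lambda}$, multiplication by $kan\mapsto e^{-(2/p)\rho(\log a)}$ identifies $\cC$ with the continuous principal series of \cite[Section 4]{W1} for $\sigma=i\lambda+\frac2p\rho$. Give $\cC$ the topology of uniform convergence over each $X_n$.

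\begin{corollary}\label{completion}
In Case II let $\cD$ consist of the $F\in\cC$ whose restrictions $F|_{G_n}\in\cH_n$ converge in $\cH$. Then $\cD$ is a dense $G$--submodule of $\cC$, the seminorm $\lim_n\|F|_{G_n}\|_p$ on $\cD$ is $G$--invariant, and $\pi$ is the representation on the Hausdorff completion.
\end{corollary}

\pf By (\ref{moving}), $\cD$ is $G$--stable and $F\mapsto\lim F|_{G_n}$ is equivariant. Since $u_n(0)=j(0)$, we have $(\psi_nf)|_{G_n}=f$ for continuous $f$. So every continuous section $f$ over $X_m$ extends to an element of $\cD$ whose limit is $f$. Thus $\cD$ is dense in $\cC$ and has dense image in $\cH$.
\epf

\section{Irreducibility and Equivalence}\label{sec6}

A bounded intertwining operator $s$ from $\eta_1$ to $\eta_2$ acts on sections pointwise. It commutes with the $\pi_n$ and the $\psi_n$, so it defines an intertwining operator $\Ind s$ from $\pi_{\eta_1}$ to $\pi_{\eta_2}$. Our main result says that there are no others.

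\begin{theorem}\label{irred}
Suppose that $\gg$ has no finite dimensional noncompact simple ideal. Using {\rm Proposition \ref{separate}}, pass to a cofinal subsystem in which every pair $(n,n+1)$ is separating. Form the representations of {\rm Theorem \ref{exist}} with $p=2$. Then for all unitary $\eta_1,\eta_2\in\cR$,
$$\Ind:\Hom_P(\eta_1,\eta_2)\longrightarrow\Hom_G(\pi_{\eta_1},\pi_{\eta_2})$$
is bijective. In particular, for unitary representations in $\cR$, $\pi_\eta$ is irreducible if and only if $\eta$ is irreducible, and $\pi_{\eta_1}\cong\pi_{\eta_2}$ if and only if $\eta_1\cong\eta_2$.
\end{theorem}

\pf Injectivity is clear. Passing to $\eta=\eta_1\oplus\eta_2$, it suffices to show that every $S$ in the commutant of $\pi=\pi_\eta$ has the form $\Ind s$. Assume $\|S\|\leqq1$, and let $S_m$ be the compression of $S$ to $\cH_m$.

\smallskip
{\em Step 1: $S_m$ acts pointwise.} Let $a$ belong to the chosen dense sequence in $C(X_m;\R)$, and write $T_n=T_{n,a^{(n)}}$. Let $f\in\cH_m$ lie in $\cF_n$ for large $n$. By (\ref{approx}) and (\ref{tail}),
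$$\|\pi(T_n)f-af\|\leqq2\eps_{n+1}\|T_n\|+2^{-n}\leqq2^{1-n}$$
for large $n$. The operators $\pi(T_n)$ are self--adjoint and commute with $S$. So for two such vectors $f$ and $f'$,
$$\langle S(af),f'\rangle=\lim\langle S\pi(T_n)f,f'\rangle=\lim\langle Sf,\pi(T_n)f'\rangle=\langle Sf,af'\rangle.$$
By density, $S_m$ commutes with multiplication by $C(X_m)$. It commutes with $\pi_m(K_m)$ because $\cH_m$ is $\pi(K_m)$--invariant. Mackey's theorem \cite[Chapter 6]{F} says that the commutant of the system of imprimitivity induced from $\eta|_{M_m}$ to $K_m$ is the commutant of $\eta(M_m)$, acting pointwise on $K_m$. Thus there is an operator $s_m$ on $V$, of norm $\leqq1$ and commuting with $\eta(M_m)$, such that
$$(S_mf)(x)=\sigma_m(x)f(x),\quad\text{where }\sigma_m(kh)=\eta(h)^{-1}s_m\eta(h)\ \text{ for } k\in K_m,\ h\in P_m.$$

{\em Step 2: an averaging identity.} From $S_n=\psi_n^*S_{n+1}\psi_n$ and (\ref{psi}) we get the weak integral $s_n=\int\sigma_{n+1}(\exp Y)\,u_n(Y)\,dY$. Conjugation by $\eta(b)$ gives
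$$\sigma_n(kb)=\int\sigma_{n+1}(k\exp(Y)b)\,u_n(Y)\,dY\qquad(k\in K_n,\ b\in A_nN_n).$$
By the choice of the sets $C_n$ and induction, if $g\in C_m$ and $n\geqq m$ then $\sigma_m(g)$ is an average of values of $\sigma_n$ on $C_n$.

\smallskip
{\em Step 3: $\sigma_n$ is almost constant on $C_n$.} We claim that
\begin{equation}\label{flat}
|\langle(\sigma_n(g)-s_n)v,v'\rangle|\leqq4\eps_n+4/n\quad\text{for } g\in C_n \text{ and } v,v'\in V_\ell.
\end{equation}
Consider a profile on $X_n$ with $c(x_0)=1$ and $\int\chi^2d\nu_n=1$, such that $e_v,e_{v'}\in\cF_n$. A change of variable gives
$$I(g):=\langle S\pi_n(g)e_v,\pi_n(g)e_{v'}\rangle=\int\langle\sigma_n(gc(x))v,v'\rangle\,\chi(x)^2\,d\nu_n(x).$$
Since $\langle S\pi(g)e_v,\pi(g)e_{v'}\rangle=I(1)$, (\ref{tail}) shows that $|I(g)-I(1)|\leqq4\eps_n$. In Case II every such profile is allowed, and we let $\supp\chi$ shrink to $x_0$. In Case I use the profile of (\ref{bump}). We have $\langle\sigma_n(y)v,v'\rangle=\langle s_n\eta(b(y))v,\eta(b(y))v'\rangle$, so $I(g)$ is within $2/n$ of $\langle\sigma_n(g)v,v'\rangle$ for every $g\in C_n$, including $g=1$. In both cases (\ref{flat}) follows.

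\smallskip
{\em Step 4: conclusion.} By Step 2, (\ref{flat}) remains true with $\sigma_m(g)$ in place of $\sigma_n(g)$, for $g\in C_m$ and $n\geqq m$. Let $n\to\infty$. As $V_\ell$ spans a dense subspace, the $s_n$ converge weakly to an operator $s$, and $\sigma_m(g)=s$ for all $m$ and all $g\in C_m$. Taking $g=1$ gives $s_m=s$. Taking $g=h\in P$, with $m$ large, gives $\eta(h)^{-1}s\,\eta(h)=s$. So $\Ind s$ is defined and has the same compression as $S$ to every $\cH_m$. Hence $S=\Ind s$.
\epf

The hypothesis on $\gg$ cannot be weakened.

\begin{proposition}\label{ideal}
Suppose that $\gg$ has a finite dimensional noncompact simple ideal $\gs$. Then $P$ has distinct unitary characters whose unitary limit representations are equivalent, for every choice of densities for which those limits exist.
\end{proposition}

\pf We may assume $\gs\subset\gg_1$. The adjoint action gives a homomorphism $q$ from $G$ to the semisimple group $\mathrm{Aut}(\gs)\cap\mathrm{Int}(\gs_\C)$. For $\lambda\in(\ga\cap\gs)^*$ let $I_\lambda$ be the spherical unitary principal series representation of that group, and $\eta_\lambda$ the pullback to $P$ of its inducing character. The splitting of $\gg_n$ into $\gs$ and its centralizer gives $X_n=X_\gs\times X_n^c$. In the compact picture
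$$\cH_n(\eta_\lambda,2)=L_2(X_\gs)\otimes L_2(X_n^c)\quad\text{and}\quad\pi_n=(I_\lambda\circ q)\otimes\pi_n^c,$$
with $\pi_n^c$ independent of $\lambda$. The normal space $E$ is orthogonal to $\gs$, so it centralizes $\gs$. By (\ref{psi}), $\psi_n=1\otimes\psi_n^c$ with $\psi_n^c$ independent of $\lambda$. So the equivalences $I_\lambda\cong I_{w\lambda}$, for $w$ in the restricted Weyl group of $\gs$, pass to the limit.
\epf

\section{The Obstruction to Exact Equivariance}\label{sec7}

We now show that the error in (\ref{almost}) cannot be removed by any other choice of connecting maps. Use the notation of Section \ref{sec3}. As in \cite{W1}, the fibers here are finite dimensional.

\begin{theorem}\label{nogo}
Suppose that $G_n\subset G'$ are linear groups and $1\leqq p<\infty$. Let $V'$ be a finite dimensional unitary $P'$--module and $V_n\ne0$ a $P_n$--submodule. Let $\cH'$ and $\cH_n$ be the corresponding spaces of $L_p$ sections. Then the following are equivalent.

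{\rm1.} There is a $G_n$--equivariant linear isometry $\cH_n\to\cH'$.

{\rm2.} Every noncompact simple ideal of $\gg_n$ is an ideal of $\gg'$.

\noindent If $p=2$ and {\rm(2)} fails, every bounded $G_n$--equivariant operator $\cH_n\to\cH'$ is zero.
\end{theorem}

\pf Assume (2). The noncompact simple ideals of $\gg_n$ commute with $W$, and their sum contains $\ga_n+\gn_n$. So $g^{-1}k=k_1h$ implies $g^{-1}k\exp(Y)=k_1\exp(Y)h$, and $J'(g,k\exp(Y)P')=J_n(g,kP_n)$ on the tube. Thus every $\psi_u$ is equivariant.

Now suppose that a noncompact simple ideal $\gs$ of $\gg_n$ is not an ideal of $\gg'$. Let $S$ be its analytic subgroup, a linear simple group.

First let $p=2$. For $H\in\ga_n\cap\gs$ and an $\gs$--module $F$, let $r_F(H)$ be half the sum of the positive eigenvalues of $H$ on $F$. The action of $\gs$ on $\gs^\perp\subset\gg'$ is nontrivial, so it is faithful, and it has trace zero. Hence $r_{\gg'}(H)\geqq r_\gs(H)+c|H|$ for some $c>0$. For $\Xi(g)=\int J'(g,x)^{1/2}d\nu'(x)$ we have Harish--Chandra's estimate \cite[Proposition 7.15]{Kn}
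$$\Xi(\exp H)\leqq C(1+|H|)^N e^{-r_{\gg'}(H)}.$$
In the Cartan decomposition the Haar measure of $S$ has density $O(e^{2r_\gs(H)})$. So $\Xi|_S\in L_2(S)$.

If $f\in\cH'$ is bounded then $|\langle\pi'(g)f,f\rangle|\leqq\|f\|_\infty^2\,\Xi(g)$. A continuous square integrable positive definite function is a coefficient of the regular representation \cite[13.8.6]{D}. So the cyclic $S$--module generated by $f$ embeds in $L_2(S)$. Bounded sections are dense, so an irreducible unitary representation of $S$ with a nonzero bounded intertwining map into $\cH'$ belongs to the discrete series.

On the other hand, $X_n$ is the product of the flag manifolds of $\gs$ and of its centralizer. So $\pi_n|_S$ is a multiple of $\Ind_{S\cap P_n}^S V_n$, hence a direct sum of irreducible constituents of unitary principal series representations. By the Langlands disjointness theorem \cite[Theorem 14.90]{Kn}, the tempered series attached to nonconjugate Cartan subgroups have no common constituent. So none of these constituents is in the discrete series. That settles $p=2$.

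Finally let $p\ne2$ and let $T$ be an equivariant isometry. Trivialize both bundles by Borel fields of unitary maps. For Hilbert space valued functions,
$$\|f+f'\|_p^p+\|f-f'\|_p^p=2\|f\|_p^p+2\|f'\|_p^p$$
exactly when $f$ and $f'$ have disjoint supports. Indeed, pointwise, the quantity $2(|f|^2+|f'|^2)^{p/2}$ lies between the two integrands, and it equals the second only where $|f||f'|=0$. So $T$ preserves disjointness.

Send a Borel set $O\subset X_n$ to the essential union of the supports of the $Tf$ with $f$ supported in $O$. This is an equivariant $\sigma$--homomorphism into the measure algebra of an invariant set $\Sigma\subset X'$. It is therefore given by a nonsingular Borel map $\phi:\Sigma\to X_n$, with $\phi(gy)=g\phi(y)$ almost everywhere for each $g$. Starting with simple functions we get $(Tf)(y)=t(y)f(\phi(y))$, where $t(y)\in\Hom(V_n,V')$ vanishes off $\Sigma$.

Let $w(y)$ be the average of $|t(y)v|^p$ over the unit sphere of $V_n$. Since $T$ is isometric, $\phi_*(w\,\nu')=\nu_n$. Equivariance says that $J'(g,y)^{1/p}t(g^{-1}y)$ and $J_n(g,\phi(y))^{1/p}t(y)$ agree up to unitary factors on the left and right. Hence
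$$J'(g,y)\,w(g^{-1}y)=J_n(g,\phi(y))\,w(y).$$
So $f\mapsto w^{1/2}(f\circ\phi)$ is an equivariant isometry $L_2(X_n)\to L_2(X')$. That contradicts the case $p=2$.
\epf

\section{Examples and Remaining Questions}\label{sec8}

If the $\gg_n$ are simple and their dimensions are unbounded, then $\gg$ is simple and infinite dimensional. So Theorems \ref{exist} and \ref{irred} apply to every such system that satisfies (\ref{align}). In particular they apply to the diagonal embedding systems of \cite[Section 9]{W1} with these properties, whether or not they are of classical type.

\begin{example}{\em
Let $G=SL(\infty;\R)$, with the standard embeddings and triangular subgroup $P$. This is Case II. The unitary characters of $P$ are
$$h\mapsto\prod_j(\operatorname{sgn}h_{jj})^{\epsilon_j}|h_{jj}|^{i\lambda_j},$$
where $\epsilon$ is any sequence in $\mathbb{Z}/2$ and $\lambda$ is any real sequence, both taken modulo constant sequences. One choice of densities yields unitary representations $\pi_{\epsilon,\lambda}$ for all these parameters. They are irreducible and pairwise inequivalent, even when the parameters differ by a transposition.}
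\end{example}

\begin{example}{\em
The system $G_n=SL(2^n;\R)$, with $g\mapsto\operatorname{diag}(g,g)$, is not weakly parabolic. Let $\Gamma\subset\ga^*$ have bounded restriction to each $\ga_n$. Put $\ell(man)=\sup_{\lambda\in\Gamma}|\lambda(\log a)|+\|m-1\|$, with the operator norm. Then $\cR(\ell)$ contains $\tau\otimes e^{i\lambda}$ for every character $\tau$ of $M$ and every $\lambda$ in the span of $\Gamma$.

The system $SO(q,n)$, with $n>q\geqq1$ and $q$ fixed, is not weakly parabolic either. There $\ell(man)=|\log a|+\|m-1\|$ covers every $\lambda$, and every irreducible $\tau$ that occurs in a tensor power of the defining representation of $M$. In both examples we get irreducible, pairwise inequivalent unitary representations.}
\end{example}

Three limitations remain. The representations $\pi_\eta$ involve a choice of densities, as induction in \cite{K1} involves a choice of measure, and we make no uniqueness assertion. For systems that are not $\rho$--compatible, every irreducible unitary $\eta$ lies in some $\cR(\ell)$, but we do not know whether a single geometric construction can serve all $\eta$ at once. Finally, Lemma \ref{reiter} uses amenability of $P_n$, so the method does not directly reach the other tempered series considered in \cite[Section 10]{W1}.

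\end{document}
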